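# Hamiltonian Theory: Semiclassical States for the Graph Changing Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct semiclassical states for Thiemann's graph changing Hamiltonian constraint of Loop Quantum Gravity (LQG), for gauge group SU(2), either signature and any cosmological constant. The states are finite superpositions over the graphs that the constraint generates from a cubic graph. They are peaked on prescribed smooth, non-degenerate data on the 3-torus. For every smooth lapse they are approximate eigenvectors of the constraint with the classical eigenvalue. The construction rests on a large spin limit theorem, which reduces the constraint to a polynomial in the operators that create extraordinary edges. We also prove that the limiting value is not determined by the data on which a state is peaked, and we derive lower bounds on the fluctuations.

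## Keywords

canonical quantum gravity, Hamiltonian constraint, graph changing operators, semiclassical limit, coherent states

## 1 Introduction

A quantisation of the Einstein equations should return the classical constraints on states that describe a smooth geometry. In LQG the Hamiltonian constraint was first defined as an operator by Thiemann [2]. That operator attaches new edges, called extraordinary edges or arcs, near the vertices of a graph. Apart from the cosmological term, its expectation value therefore vanishes in the usual coherent states [4], which live on a single graph.

In their review, Thiemann and Giesel [1, section 2, item 2.C] record that no states are known in which this operator has the right limit. They suggest superposing coherent states over the graphs that it generates. We solve this problem for the vacuum constraint with cosmological constant.

The strongest earlier results concern other operators. For graph preserving operators on cubic graphs, Giesel and Thiemann [5] established the limit, and Zhang, Song and Han [6] computed first order corrections. Alesci and Cianfrani [8] treated a gauge fixed, reduced Euclidean model using states with a loop already attached. Thiemann [9] has recently obtained a better semiclassical sector by passing to Fock representations.

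Closest to our work are the graph coherent states of Assanioussi [7], in which a graph change is treated as a creation operator. They are built for the "special loop" prescription and for a Euclidean operator without volume factors. The operator of [2] and the semiclassical limit are both left open there.

We use several known tools. These are commutator expansions [16], edge states made from spin coherent states [15], isometries with orthogonal ranges and the eigenvectors of their adjoints [12, 13], and a rounding argument of Beck–Fiala type [14]. Expanding the volume operator around a non-degenerate value follows the idea of [5].

Section 2 surveys the results. Section 3 derives the large spin limit of the constraint. Section 4 constructs the states and proves the lower bounds. Section 5 concludes.

## 2 Survey of the results

Let $\varepsilon$ be the spacing of a cubic graph and $\ell$ the Planck length. The operator of [2] depends on a rule for placing the arcs. We allow every rule that is *local*, meaning that the arcs at a vertex depend only on the graph near that vertex. Some additional statements need an *ordered* rule, for which the graph remembers the order of the attachments at each vertex.

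1. *Large spin limit* (Theorem 1). On states with peaked fluxes, the constraint at a vertex becomes an explicit quadratic polynomial in 48 arc creation operators. The error bound is uniform in the number of arcs.

2. *Expectation values* (Theorem 3). Explicit superpositions give the Euclidean term, the Lorentzian term, the integrated extrinsic curvature and the volume their classical values simultaneously. The error is $O(\varepsilon+\ell/\varepsilon^3)$.

3. *Vanishing fluctuations* (Theorem 4, the main result). For sufficiently small $\ell$ there are unit vectors $\Psi$, peaked on the given data $(A,E)$, such that for every smooth lapse $f$
$$\|(\hat C[f]-C[f](A,E))\Psi\|\le M_f\sqrt\varepsilon .$$
For ordered rules $\ell\le\varepsilon^4$ suffices, and the bound also holds for the adjoint.

4. *Obstructions* (Corollary 5 and Theorem 6). States peaked on the same data can give the constraint any smooth limit. For ordered rules, the constraint at a single vertex cannot be sharp at its classical value, and the Euclidean and Lorentzian terms cannot both be sharp.

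## 3 The constraint on the generated graphs

### 3.1 Notation

Let $\sigma=\mathbb R^3/\mathbb Z^3$. We identify su(2) with $\mathbb R^3$ through $\tau_j=-i\sigma_j/2$ and normalise $[A,E]=i\ell^2\delta$. Fix smooth data $(A,E)$ with $\det E>0$. Write $F$ for the curvature, $K=A-\Gamma$, and $e_a=2\,\partial\sqrt{\det E}/\partial E^a$ for the co-triad. Then $E^a=e_b\times e_c$ for cyclic $(a,b,c)$. The constraint is
$$C=C^E+\beta C^L+\Lambda\sqrt{\det E},\qquad C^E=\epsilon^{abc}F_{ab}\cdot e_c,\qquad C^L=\epsilon^{abc}(K_a\times K_b)\cdot e_c, \tag{3.1}$$
and $C[f]=\int fC$ for real $f$. The real constant $\beta$ is arbitrary. Lorentzian gravity with Immirzi parameter $\gamma_{\rm I}$ has $\beta=-(1+\gamma_{\rm I}^{-2})$.

Let $\gamma$ be the cubic graph of spacing $\varepsilon$, and put
$$t=\ell^2/\varepsilon^2 .$$
Both $\varepsilon$ and $t$ are assumed small. Unless stated otherwise, constants $M$ and $O$-symbols are independent of $\varepsilon$, $t$ and the vertex.

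The six outgoing directions at a vertex $v$ are $I=sa$ with $s=\pm$. Let $h_I$ be the holonomy of an initial segment in direction $I$. The flux $J^j_I$, in units of $\varepsilon^2$, is $-it$ times the derivative along $h_I\mapsto e^{r\tau_j}h_I$. Thus
$$[J_I^j,J_{I'}^k]=it\,\delta_{II'}\epsilon_{jkl}J^l_I,\qquad h_IJ_I^jh_I^{-1}=J_I^j+\tfrac t2\sigma_j . \tag{3.2}$$
The Ashtekar–Lewandowski volume [3] at $v$ is $\varepsilon^3X_V$, where
$$X_V=|\Delta|^{1/2},\qquad \Delta=\det(\hat P_1,\hat P_2,\hat P_3),\qquad \hat P_a=\tfrac12(J_{+a}-J_{-a}).$$

A *wedge* is one of the twelve pairs $\alpha=(sa,s'b)$ with $(a,b,c)$ cyclic. In sums over $\alpha$, the letters $s,s',a,b,c$ always have this meaning. As in [5], we work in the kinematical Hilbert space before imposing the Gauss constraint.

### 3.2 Loop attachment and the generated sector

Let $B_v$ be the open cube of side $\varepsilon$ centred at $v$. Let $g$ be a graph obtained from $\gamma$ by adding arcs. A **local rule** assigns to $g$, $v$ and $\alpha$ an arc in $B_v$ that depends on $g$ only through $g\cap B_v$. As in [2], the arc joins interior points of the two innermost segments of the wedge, is transversal to them, and meets $g$ nowhere else. The rule is **ordered** if different sequences of wedges at $v$ give different graphs.

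For example, joining the midpoints of the two innermost segments in $B_v$ by a straight line is a local rule. It is not ordered, because attachments on disjoint wedges commute. Placing both ends of the $n$-th arc at distance $2^{-n-1}\varepsilon$ from $v$ is an ordered local rule.

Each arc closes a loop that leaves $v$ along $sa$ and returns along $s'b$. We write its holonomy as a unit quaternion, $h_\alpha=y^0+y^j\mathsf q_j$ with $\mathsf q_j=-i\sigma_j$. By invariance of the Haar measure, the loop holonomies and the holonomies of the edges of $\gamma$ are independent and Haar distributed. In particular $\int y^\mu y^\nu=\delta^{\mu\nu}/4$.

Let $\mathcal F_v$ be the closed span of the products $\prod_{\rm arcs}y^{\mu}$, with one factor for each arc of a graph generated at $v$. Different graphs give orthogonal subspaces, since every arc carries spin $1/2$. The **generated sector** of the kinematical Hilbert space is
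$$\mathcal S=L^2\big(SU(2)^{E(\gamma)}\big)\otimes\bigotimes_v\mathcal F_v .$$
Adjoints are taken within $\mathcal S$. They describe the dual action on the functionals $\langle\Psi,\cdot\rangle$ restricted to $\mathcal S$.

Let $Y^\mu_\alpha$ attach the next arc in the wedge $\alpha$ and multiply by $y^\mu$ of its loop. The new graph and $\alpha$ determine the old graph, so $2Y_\alpha^\mu$ is an isometry of $\mathcal F_v$. Write $\vec Y_\alpha=(Y^j_\alpha)$ and $Y_\alpha=Y^0_\alpha+Y^j_\alpha\mathsf q_j$. The Leibniz rule gives
$$[J^j_{sa},Y_\alpha]=-\tfrac{it}2\,\mathsf q_jY_\alpha,\qquad [J^j_{s'b},Y_\alpha]=\tfrac{it}2\,Y_\alpha\mathsf q_j , \tag{3.3}$$
and the other fluxes commute with $Y_\alpha$. It also gives $J_I=J_I^\gamma+J_I^{\rm arc}$. Here $J_I^\gamma$ acts on the first factor of $\mathcal S$, and the components of $J_I^{\rm arc}$ have norm at most $tn/2$ on states with at most $n$ arcs at $v$.

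For an ordered rule, $\mathcal F_v$ is the full Fock space $\bigoplus_n\mathcal K^{\otimes n}$ over $\mathcal K=\mathbb C^{48}$. The $2Y^\mu_\alpha$ are then the left creation operators $L(x)\xi=x\otimes\xi$ of an orthonormal basis of $\mathcal K$.

### 3.3 The operators

Put $D_IX=t^{-1}(h_IXh_I^{-1}-X)$ and $D_a=D_{+a}-D_{-a}$. At a cubic vertex, the sums over oriented triples of edges in [2] become
$$X_E=2i\sum_\alpha ss'\,{\rm Tr}\big[(h_\alpha-h_\alpha^{-1})D_cX_V\big],\qquad X_K=\frac{[X_E,X_V]}{2it},$$
$$X_L=-8i\,\epsilon^{abc}\,{\rm Tr}\big[D_aX_K\;D_bX_K\;D_cX_V\big]. \tag{3.4}$$
The smeared operators are
$$\hat C^{E}[f]=\varepsilon\sum_vf(v)X_{E,v},\qquad \hat C^{L}[f]=\varepsilon\sum_vf(v)X_{L,v},$$
$$\hat K[f]=\varepsilon^2\sum_vf(v)X_{K,v},\qquad \hat V[f]=\varepsilon^3\sum_vf(v)X_{V,v},$$
$$\hat C[f]=\hat C^E[f]+\beta\hat C^L[f]+\Lambda\hat V[f]=:\sum_vf(v)\hat C_v .$$

The powers of $\varepsilon$ cancel those contained in $J$ and $t$. Conventions for the numerical prefactors vary. Ours follow from (3.1) and the identities $\int K_a\cdot E^a=\frac12\{C^E[1],V\}$ and $K_a=\{A_a,\int K_b\cdot E^b\}$.

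The ends of the arcs are planar vertices, where the volume vanishes, so they do not contribute. For a local rule, the contributions of different vertices commute.

Fix $0<r_0<R$. Let $\mathcal S_t\subset\mathcal S$ be the subspace on which every segment of $\gamma$ has spin in $[r_0/t,R/t]$. The operators change spins by bounded amounts. Hence no segment can disappear, and (3.4) is exactly the action of the operator of [2] on $\mathcal S_t$.

### 3.4 Large spin limit

For six vectors $p_I\in\mathbb R^3$ put
$$P_a=\tfrac12(p_{+a}-p_{-a}),\qquad G_a=\tfrac12(p_{+a}+p_{-a}).$$
Assume $|p_I|\le R$ and $\det P\ge d_0>0$, and let $e_a$ be the co-triad of $P$. Define the following bounded operators on $\mathcal F_v$:
$$X_V(p)=\sqrt{\det P},\qquad X_E(p)=2\sum_\alpha ss'\,e_c\cdot\vec Y_\alpha, \tag{3.5}$$
$$X_K(p)=\sum_\alpha\Big[\tfrac18(s'P_b-sP_a)\cdot\vec Y_\alpha+\tfrac18(s'e_a-se_b)\cdot e_c\;Y^0_\alpha+ss'\,r_c\cdot\vec Y_\alpha\Big], \tag{3.6}$$
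$$X_L(p)=\epsilon^{abc}(\kappa_a\times\kappa_b)\cdot e_c,\qquad \kappa_a=\frac{\partial X_K(p)}{\partial P_a}\Big|_G . \tag{3.7}$$
The vector $r_c=\frac14\sum_{d,j}(e_d\times G_d)^j\,\partial e_c/\partial P^j_d$ is linear in $G$. For a unit vector $\psi$ put
$$\delta(\psi)=\max_{I,j}\|(J^j_I-p^j_I)\psi\|,\qquad \eta(\psi)=\|1_{(-\infty,d_0/2)}(\Delta)\psi\| .$$

**Theorem 1.** *Let $\psi\in\mathcal S_t$ be a unit vector.*

*(a) Let $X$ be one of $X_V,X_E,X_K,X_L$ or its adjoint. There is a constant $M=M(R,d_0)$ such that*
$$\|(X-X(p))\psi\|\le M\big(t+\delta(\psi)+t^{-7}\eta(\psi)\big).$$

*(b) Let $O$ be a fixed linear combination of the identity and of these operators at any vertices. Let $\delta(\psi)$ now denote the maximum over the vertices. Then*
$$\|O\psi\|\ge\|O(p)\psi\|-M_O\big(t+\delta(\psi)\big).$$

*Proof.* By a *polynomial* we mean a finite matrix of fixed polynomials in $t,J,Y,Y^\dagger$. Operator norms are taken on states whose six innermost spins exceed $R/t$ by at most a fixed amount. Polynomials are then $O(1)$, and they change these spins by bounded amounts. By (3.2) and (3.3), the commutator of $\Delta$ with a polynomial is $t$ times a polynomial.

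Conjugation with $h_I$ is the substitution $J_I^j\to J^j_I+t\sigma_j/2$. It preserves the commutation relations and these bounds, and hence all estimates derived from them below. Repeated conjugation turns $\Delta$ into self-adjoint operators $\Delta'=\Delta+tB$, where $B$ is a matrix polynomial in $J$ and $t$. By (3.4), $X$ is $t^{-m}$, with $m\le7$, times a finite sum of products of polynomials and operators $|\Delta'|^{1/2}$.

*Step 1: commutator expansion.* Let $\Delta',\Delta''$ be two such operators and $T$ a polynomial. Put $dT=\Delta'T-T\Delta''$, so that $d^nT$ is $t^n$ times a polynomial. For $g\in C_c^\infty(\mathbb R)$ and every $N$,
$$g(\Delta')T=\sum_{n<N}\frac{d^nT}{n!}\,g^{(n)}(\Delta'')+O(t^N). \tag{3.8}$$
Indeed, the Taylor remainder of $r\mapsto e^{ir\Delta'}Te^{-ir\Delta''}$ is at most $|r|^N\|d^NT\|/N!$. Multiply by $e^{ir\Delta''}$ on the right and integrate against the Fourier transform of $g$.

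*Step 2: removal of the singularity.* Let $R_1$ bound $\Delta$ and $\det P$. Choose $\theta\in C_c^\infty(0,\infty)$ with $0\le\theta\le1$ and $\theta=1$ on $[d_0/2,R_1]$. Choose a real $g\in C_c^\infty$ equal to $\sqrt x$ on an open interval $U\subset(0,\infty)$ containing ${\rm supp}\,\theta$. Let $\tilde X$ be $X$ with $|\cdot|^{1/2}$ replaced by $g$.

If $\theta_2=1$ near ${\rm supp}\,\theta_1$, then (3.8) gives, for every $N$,
$$\theta_2(\Delta')T\theta_1(\Delta'')=T\theta_1(\Delta'')+O(t^N).$$
In each product occurring in $X\theta(\Delta)$ we may therefore work from right to left and insert, next to each $|\Delta'|^{1/2}$, a cutoff supported in $U$. Doing the same in $\tilde X\theta(\Delta)$ gives the same expression. The argument applies equally to the adjoints. Hence, for every $N$,
$$(X-\tilde X)\theta(\Delta)=O(t^N),\qquad \theta(\Delta)(X-\tilde X)=O(t^N). \tag{3.9}$$

*Step 3: symbols.* Call an operator *regular* if, for every $N$, it equals a finite sum $\sum T_ig_i(\Delta)$ up to $O(t^N)$. Here the $T_i$ are polynomials and each $g_i$ is constant or in $C^\infty_c$. We also require that setting $t=0$ and $J=p$ in the sum gives the same polynomial in $Y,Y^\dagger$ for all $N$. We call this polynomial the *symbol*.

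By (3.8), products and adjoints of regular operators are regular, with product and adjoint symbols. Two further operations preserve regularity.

First, conjugation with $h_I$ sends $T$ to $T+tT'$. By (3.8) it sends $g_i(\Delta)$ to $g_i(\Delta)+tBg_i'(\Delta)$ plus $t^2$ times a regular operator. The symbols of $T'$ and $B$ result from those of $T$ and $\Delta$ by applying $\frac12\sigma_j\,\partial/\partial p_I^j$. Thus $D_a$ preserves regularity and acts on symbols as $\frac12\sigma_j\,\partial/\partial P_a^j$ at fixed $G$.

Second, $[Tg_i(\Delta),g(\Delta)]$ equals $[T,\Delta]\,(g'g_i)(\Delta)$ plus $t^2$ times a regular operator. Thus $[\,\cdot\,,g(\Delta)]/(it)$ preserves regularity and acts on symbols as a derivation, which we denote by a dot. For $\det P\in U$ we have $\partial\sqrt{\det P}/\partial p_{sa}=se_a/4$. Then (3.2) and (3.3) give
$$\dot P_a=\tfrac14\,e_a\times G_a,\qquad \dot e_c=r_c,\qquad \dot Y_\alpha=\tfrac18\,(s\,e_aY_\alpha-s'\,Y_\alpha e_b),$$
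with quaternion products in the last formula.

We can now compute the symbols. That of $D_c\tilde X_V$ is $\sigma_je^j_c/4$, which gives (3.5). That of $\tilde X_K$ is $\frac12\dot X_E(p)$. It equals (3.6), because the vector parts of the quaternion products satisfy
$$e_c\cdot\overrightarrow{e_aY}=Y^0\,e_a\cdot e_c+\vec Y\cdot P_b,\qquad e_c\cdot\overrightarrow{Ye_b}=Y^0\,e_b\cdot e_c+\vec Y\cdot P_a .$$
Finally, ${\rm Tr}(\sigma_j\sigma_k\sigma_l)=2i\epsilon_{jkl}$ gives (3.7).

*Step 4: evaluation.* Telescoping gives $\|(\Delta-\det P)\psi\|\le M\delta$. Since $g_i$ is Lipschitz, $\|(g_i(\Delta)-g_i(\det P))\psi\|\le M\delta$. In each $T_i$ we move the $J$'s to the right at cost $O(t)$ and telescope again. This gives
$$\|(\tilde X-X(p))\psi\|\le M(t+\delta). \tag{3.10}$$
Part (a) follows from (3.9), (3.10), $X-\tilde X=O(t^{-7})$ and $\|(1-\theta(\Delta))\psi\|\le\eta$.

For (b), let $\Theta=\prod_v\theta(\Delta_v)$. By (3.9) and (3.10),
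$$\|O\psi\|\ge\|\Theta O\psi\|\ge\|\Theta O(p)\psi\|-M_O(t+\delta).$$
Moreover,
$$\|(1-\Theta)O(p)\psi\|\le M\sum_v\|(\Delta_v-\det P_v)O(p)\psi\|\le M_O(t+\delta),$$
because $[\Delta_v,O(p)]=O(t)$. ∎

The limit operators contain no holonomy of $\gamma$. All information about the connection must therefore be carried by the arcs.

## 4 Semiclassical states

### 4.1 States on the cubic graph

Consider the edge from $v$ to $v'$ in direction $+a$, with classical holonomy $h^0$. Set $p_{+a}(v)=E^a(v)$ and $p_{-a}(v')=-{\rm Ad}_{h^0}^{-1}E^a(v)$. At every vertex we then have
$$P_a=E^a(v)+O(\varepsilon),\qquad G_a=O(\varepsilon). \tag{4.1}$$
We fix $r_0,R,d_0$ so that $2r_0\le|E^a|\le R/2$ and $\det E\ge2d_0$ on $\sigma$.

Let $|n\rangle\in\mathbb C^2$ be the unit spinor pointing along $E^a(v)$, and let $z(h)=\langle n|h^0h^{-1}|n\rangle$. The functions $u_m=\sqrt{m+1}\,z^m$ are orthonormal. Each is a highest weight vector of spin $m/2$, along $p_{+a}(v)$ at one end and along $p_{-a}(v')$ at the other.

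With $m_0=\lfloor2|E^a(v)|/t\rfloor$ and $W=\lceil t^{-1/2}\rceil$, define
$$\psi_e=\sqrt{\tfrac2{W+1}}\;\sum_{k=1}^W\sin\tfrac{\pi k}{W+1}\;u_{m_0+k},\qquad \psi_\gamma=\bigotimes_e\psi_e .$$
We consider the states
$$\Psi=\psi_\gamma\otimes\bigotimes_v\xi_v, \tag{4.2}$$
where each $\xi_v\in\mathcal F_v$ is a unit vector with at most $4t^{-1/2}$ arcs. These states are finite combinations of spin network functions, and they lie in $\mathcal S_t$.

**Lemma 2.** *Every state (4.2) is peaked on $(A,E)$, in the sense that*
$$\|(h_e-h^0_e)_{AB}\Psi\|\le M\sqrt t,\qquad \delta(\Psi)\le M\sqrt t .$$
*For the operators of Theorem 1,*
$$\|(X-X(p))\Psi\|\le M\sqrt t. \tag{4.3}$$

*Proof.* We have $zu_m=\sqrt{(m+1)/(m+2)}\,u_{m+1}$. Hence
$$\langle\psi_e,z\psi_e\rangle=\cos\tfrac\pi{W+1}+O(t)=1+O(t).$$
The holonomy bound follows from $\sum_{A,B}|(h-h^0)_{AB}|^2=4(1-{\rm Re}\,z)$.

Now apply a product of $k$ components of $J^\gamma-p$ to $\psi_\gamma$. Every intermediate vector lies within $k$ steps of the highest weight. On such vectors the transverse components have norm $O(t\sqrt{km_0})=O(\sqrt t)$. The longitudinal component has norm $O(t(W+k))=O(\sqrt t)$.

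The operator $J^{\rm arc}$ acts on the other tensor factor, preserves the number of arcs, and is also $O(\sqrt t)$. So any product of $k$ components of $J-p$, applied to $\Psi$, has norm $O(t^{k/2})$.

This bounds $\delta$ and gives $\|(\Delta-\det P)^{15}\Psi\|=O(t^{15/2})$. Chebyshev's inequality yields $\eta=O(t^{15/2})$. Theorem 1(a) now gives (4.3). ∎

### 4.2 Coherent superpositions over the generated graphs

For real labels $\zeta^\mu_\alpha$ with $\rho^2:=4\sum_{\alpha,\mu}(\zeta^\mu_\alpha)^2<1$, define
$$\phi_\zeta=\sum_g\ \prod_{\text{arcs of }g}\Big(4\sum_\mu\zeta^\mu_{\alpha}\,y^\mu\Big)\in\mathcal F_v .$$
The sum runs over the distinct graphs generated at $v$, including the one without arcs. In each factor, $\alpha$ is the wedge of the arc.

Each factor has squared norm $4|\zeta_\alpha|^2$, and every graph with $n$ arcs arises from a sequence of $n$ wedges. Hence the component with $n$ arcs has norm at most $\rho^n$, and $1\le\|\phi_\zeta\|<\infty$.

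Integrating over the newly attached arc gives $\langle Y^\mu_\alpha\xi,\phi_\zeta\rangle=\zeta^\mu_\alpha\langle\xi,\phi_\zeta\rangle$ for all $\xi$. The coefficients in (3.5)–(3.7) are real, so
$$(Y_\alpha^\mu)^\dagger\phi_\zeta=\zeta^\mu_\alpha\phi_\zeta,\qquad X(p)^\dagger\phi_\zeta=X(p,\zeta)\,\phi_\zeta . \tag{4.4}$$
Here $X(p,\zeta)$ is the number obtained by replacing $Y$ by $\zeta$.

At the vertex $v$ we choose
$$\zeta^0_\alpha=0,\qquad \vec\zeta_\alpha=\tfrac14\,ss'\varepsilon^2F_{ab}(v)+\varepsilon\big(s'K_b(v)-sK_a(v)\big). \tag{4.5}$$
Then $\rho\le1/2$ for small $\varepsilon$.

**Theorem 3.** *For any local rule, let $\xi_v$ be the normalised truncation of $\phi_\zeta$, with labels (4.5), to at most $t^{-1/2}$ arcs. Let $\Psi$ be the resulting state (4.2). Let $\hat O$ be any of $\hat C^E,\hat C^L,\hat K,\hat V,\hat C$, and let $O$ be the corresponding density $C^E,\ C^L,\ K_a\cdot E^a,\ \sqrt{\det E},\ C$. Then for $f\in C^1(\sigma)$,*
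$$\Big\|\Big(\hat O[f]^\dagger-\int fO\Big)\Psi\Big\|\le M\|f\|_{C^1}\Big(\varepsilon+\frac\ell{\varepsilon^3}\Big).$$
*The same bound holds for $|\langle\Psi,\hat O[f]\Psi\rangle-\int fO|$.*

*Proof.* The truncation changes (4.4) by $O(2^{-1/\sqrt t})$. Together with (4.3), this gives
$$\|(X^\dagger-X(p,\zeta))\Psi\|\le M\sqrt t.$$

The functions $s$, $s'$ and $ss'$ on $\{\pm\}^2$ are mutually orthogonal. Inserting (4.5) into (3.5) and (3.6) therefore gives, identically in $p$,
$$X_E(p,\zeta)=\varepsilon^2\epsilon^{abc}F_{ab}\cdot e_c,\qquad X_K(p,\zeta)=\varepsilon\sum_aK_a\cdot P_a+\tfrac12\varepsilon^2\epsilon^{abc}F_{ab}\cdot r_c .$$
Since $r_c$ is linear in $G=O(\varepsilon)$, differentiation gives $\kappa_a=\varepsilon K_a+O(\varepsilon^3)$. By (4.1),
$$X_E(p,\zeta)=\varepsilon^2C^E(v)+O(\varepsilon^3),\qquad X_L(p,\zeta)=\varepsilon^2C^L(v)+O(\varepsilon^3). \tag{4.6}$$
Likewise $X_K(p,\zeta)=\varepsilon K_a\cdot E^a+O(\varepsilon^2)$ and $X_V(p)=\sqrt{\det E}+O(\varepsilon)$.

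Summing over the $\varepsilon^{-3}$ vertices gives the integrals up to $O(\varepsilon)$. The quantum errors add up to at most $M\|f\|_\infty\varepsilon^{-2}\sqrt t$, and $\varepsilon^{-2}\sqrt t=\ell/\varepsilon^3$. ∎

The second term of (4.5) is essential. Suppose one takes for $\vec\zeta_\alpha$ simply the vector part of the classical holonomy around the triangle with legs $\varepsilon$. This is $\frac14ss'\varepsilon^2F_{ab}+O(\varepsilon^3)$, so the same computation gives $\kappa_a=O(\varepsilon^3)$. The expectation value of the Lorentzian term then tends to zero.

### 4.3 States with vanishing fluctuations

Theorem 3 controls $\hat C[f]^\dagger\Psi$, but not $\hat C[f]\Psi$. To control the latter we use approximate eigenvectors of
$$Z_v=X_E(p)+\beta X_L(p).$$
Their eigenvalues can have large imaginary parts. We will choose the signs of these parts so that they cancel against smooth lapses.

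We first record the structure of $Z_v$ for an ordered rule. In that case $X_E(p)=L(w)$ and $X_L(p)=L(u)$, with $w\in\mathcal K$ and $u\in\mathcal K\otimes\mathcal K$.

By (3.5), the components of $w$ are proportional to $ss'$. By (3.6), those of $\kappa_a$ are combinations of $s$ and $s'$, up to a term linear in $G$. Thus $L(w)^\dagger\kappa^j_a$ is a number linear in $G$, and
$$\|w\|^2=4\sum_c|e_c|^2,\qquad \|L(w)^\dagger L(u)\|\le M|G|=O(\varepsilon). \tag{4.7}$$
Let $Z_v^0$ be $Z_v$ with $G$ set to zero. By (4.7), $Z_v^0$ is a multiple of an isometry. Also $\|Z_v-Z_v^0\|=O(\varepsilon)$.

**Theorem 4.** *For every local rule and every small $\varepsilon$ there is $\ell_0(\varepsilon)>0$ with the following property. For each $\ell\le\ell_0(\varepsilon)$ there is a state $\Psi$ of the form (4.2) such that*
$$\|(\hat C[f]-C[f])\Psi\|\le M_f\sqrt\varepsilon\qquad\text{for all }f\in C^\infty(\sigma). \tag{4.8}$$
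*The state does not depend on $f$, and $M_f$ does not depend on $\varepsilon$ or $\ell$.*

*For an ordered rule one can take $\ell_0=\varepsilon^4$. In that case (4.8) also holds for $\hat C[f]^\dagger$, and hence for $\frac12(\hat C[f]+\hat C[f]^\dagger)$.*

*Proof. Step 1: approximate eigenvalues.* Let $x_v=X_E(p,\zeta)+\beta X_L(p,\zeta)$, with the labels (4.5). By (4.4), the real number $x_v$ is an eigenvalue of $Z_v^\dagger$. It therefore lies in the spectrum of $Z_v$. Put
$$\omega_v=\max\{\omega\ge0:\ x_v+i\omega\in{\rm spec}\,Z_v\}\le\|Z_v\|\le M .$$
The point $x_v+i\omega_v$ lies on the boundary of the spectrum of a bounded operator, so it is an approximate eigenvalue. The same holds for $x_v-i\omega_v$, because $Z_v$ commutes with complex conjugation.

Hence, for any signs $s_v=\pm1$, there are unit vectors $\xi_v$ with
$$\|(Z_v-\lambda_v)\xi_v\|\le M\varepsilon^3,\qquad \lambda_v=x_v+is_v\omega_v . \tag{4.9}$$
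By density we may take them with finitely many arcs. They do not depend on $\ell$. We choose $\ell_0\le\varepsilon^4$ so small that they are admissible in (4.2).

*Step 2: choice of signs.* Let $\mu=\lceil\varepsilon^{-1/6}\rceil$. Consider the $d=(2\mu+1)^3$ real Fourier modes $\varphi$ with frequency $|k|_\infty\le\mu$. The set
$$\Big\{s\in[-1,1]^{V(\gamma)}:\ \sum_vs_v\omega_v\varphi(v)=0\ \text{ for all these }\varphi\Big\}$$
is a compact polytope containing $0$.

An extreme point has at most $d$ coordinates in $(-1,1)$. Otherwise the $d$ equations would have a non-zero solution supported on those coordinates, and one could move in both directions along it. Round these coordinates to $\pm1$. For every mode $\varphi$ under consideration, the resulting signs satisfy
$$\Big|\sum_vs_v\omega_v\varphi(v)\Big|\le Md.$$

The Fourier coefficients of a smooth $f$ are absolutely summable, and the moduli of those beyond $\mu$ sum to at most $M_f\mu^{-15}$. Consequently
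$$\Big|\varepsilon\sum_vs_v\omega_vf(v)\Big|\le M_f\big(\varepsilon d+\varepsilon^{-2}\mu^{-15}\big)\le M_f\sqrt\varepsilon . \tag{4.10}$$

*Step 3: summation.* By (4.3), (4.9) and $\ell\le\varepsilon^4$, the vector $\hat C[f]\Psi$ differs by at most $M_f\varepsilon$ in norm from
$$\sum_vf(v)\big(\varepsilon\lambda_v+\varepsilon^3\Lambda\sqrt{\det P_v}\big)\Psi .$$
By (4.6), the real part of this coefficient is $C[f]+O(\varepsilon)$. Its imaginary part is bounded by (4.10). This proves (4.8).

*Step 4: the number of arcs for an ordered rule.* Let $\mathcal N$ count the arcs at $v$, and let $n=\lceil\varepsilon^{-3}\rceil$. Put $\chi_k=\chi(\mathcal N/n-k)$ for $k\ge-1$, where $\chi(x)=\sin(\pi x/2)$ on $[0,2]$ and $\chi=0$ elsewhere. Then $\sum_k\chi_k^2=1$.

The two terms of $Z_v$ raise $\mathcal N$ by one and by two, so
$$\sum_k\|[Z_v,\chi_k]\xi_v\|^2\le M/n^2.$$
Therefore some $\chi_k\xi_v$ satisfies (4.9) after normalisation, with a larger $M$.

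If $k\le0$, this vector has at most $2n$ arcs. If $k>0$, it lies in $\mathcal F_v\otimes\mathcal K^{\otimes kn}$, where $Z_v$ acts only on the first factor. Expand it in an orthonormal basis of the second factor. One of the normalised coefficient vectors again satisfies (4.9), and it has at most $2n$ arcs. Finally, $2n\le4t^{-1/2}$ whenever $\ell\le\varepsilon^4$.

*Step 5: the adjoint for an ordered rule.* Since $Z_v^0$ is a multiple of an isometry, $[Z_v^{0\dagger},Z^0_v]\ge0$. Hence
$$\|(Z^0_v-\lambda_v)^\dagger\xi_v\|\le\|(Z^0_v-\lambda_v)\xi_v\|=O(\varepsilon),$$
and so $\|(Z_v-\lambda_v)^\dagger\xi_v\|=O(\varepsilon)$.

By (4.9), the component of $(Z_v-\lambda_v)^\dagger\xi_v$ along $\xi_v$ is $O(\varepsilon^3)$. In the product state, the components perpendicular to $\xi_v$ give mutually orthogonal vectors for different $v$. Therefore
$$\Big\|\varepsilon\sum_vf(v)(Z_v-\lambda_v)^\dagger\Psi\Big\|^2\le M_f\big(\varepsilon^2+\varepsilon^{-3}\varepsilon^4\big)\le M_f\,\varepsilon .$$
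Step 3 now applies to $\hat C[f]^\dagger$. ∎

In particular, if the data solve the classical Hamiltonian constraint, then $\|\hat C[f]\Psi\|\to0$ for every smooth lapse.

### 4.4 Non-uniqueness and lower bounds

For graph preserving operators, the limit in a coherent state is fixed by the holonomies and fluxes on which it is peaked [5]. The graph changing operator behaves differently.

**Corollary 5.** *Let $C'$ be any smooth real function on $\sigma$. Theorem 4 remains true with $C[f]$ replaced by $\int fC'$, for states (4.2) with the same $\psi_\gamma$.*

*Proof.* The computation of (4.6) did not use that $F$ is the curvature of $A$. In (4.5), replace $F_{ab}$ by $F_{ab}+\frac16(C'-C)\epsilon_{abc}e^c$, where $e^c$ is the triad. This adds $C'-C$ to $C^E$ in (4.6). The rest of the proof is unchanged. ∎

The next result shows that, for ordered rules, Theorem 4 cannot hold vertex by vertex or term by term. It applies to entangled states as well as to product states.

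**Theorem 6.** *Let the rule be ordered and let $f\ne0$ be smooth. There is $m>0$ such that the following holds for each small $\varepsilon$. Let $\psi_t\in\mathcal S_t$ be any unit vectors with $\delta(\psi_t)\to0$ at all vertices as $t\to0$. Then*
$$\liminf_{t\to0}\|\hat C_v\psi_t\|\ge2\varepsilon\Big(\sum_c|e_c(v)|^2\Big)^{1/2}-M\varepsilon^2, \tag{4.11}$$
*whereas the classical value is $\varepsilon^3C(v)$. Moreover, for all $\lambda_1,\lambda_2\in\mathbb C$,*
$$\liminf_{t\to0}\Big(\|(\hat C^E[f]-\lambda_1)\psi_t\|^2+\|(\hat C^L[f]-\lambda_2)\psi_t\|^2\Big)\ge\frac m\varepsilon . \tag{4.12}$$

*Proof.* By Theorem 1(b), it suffices to bound the limit operators from below on an arbitrary unit vector $\psi$. By (4.7),
$$Z_v^\dagger Z_v\ge\|w\|^2+\beta^2\|u\|^2-M\varepsilon ,$$
which gives (4.11).

For (4.12) we first bound $\|u\|$ from below. Evaluate (3.7) at the fixed labels $\zeta^0_\alpha=0$, $\vec\zeta_\alpha=s'e_b-se_a$. This gives $\kappa_a=e_a$, and hence
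$$6\sqrt{\det P}=X_L(p,\zeta)\le4|\zeta|^2\|u\|.$$
Together with (4.7), this shows $\|w_v\|^2,\|u_v\|^2\ge m_1>0$ uniformly in $v$ and $\varepsilon$.

Let $\Pi_v$ and $\Pi'_v$ project onto the ranges of $L(w_v)$ and $L(u_v)$. By (4.7),
$$\|\Pi_v+\Pi_v'\|\le1+\|\Pi_v\Pi'_v\|\le1+M\varepsilon.$$
Put $T=\varepsilon\sum_vf(v)L(w_v)$. Its summands act on different tensor factors, so
$$\|(T-\lambda_1)\psi\|^2\ge\langle\psi,[T^\dagger,T]\psi\rangle=\varepsilon^2\sum_vf(v)^2\|w_v\|^2\big(1-\langle\psi,\Pi_v\psi\rangle\big).$$
The same inequality holds with $u_v$, $\Pi_v'$ and $\lambda_2$. The sum of the two right hand sides is at least
$$m_1(1-M\varepsilon)\,\varepsilon^2\sum_vf(v)^2\ \ge\ \frac{m_1}{2\varepsilon}\int f^2$$
for small $\varepsilon$. ∎

## 5 Summary and outlook

1. The semiclassical states asked for in [1] exist. For every local choice of arcs, superpositions over the generated graphs reproduce the classical constraint for all smooth lapses, with vanishing fluctuation. The proof uses the full SU(2) volume operator and includes the nested commutators of the Lorentzian term.

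2. The existence of such states is a weak test of the operator. By Corollary 5 the limit can be tuned through the arcs while the state stays peaked on the same holonomies and fluxes. This is a precise kinematical counterpart of the concern about locality raised by Smolin [10]. It does not conflict with the propagation found in [11], which arises after diffeomorphism averaging.

3. The results are kinematical and concern cubic graphs on the 3-torus without matter. The states are neither Gauss nor diffeomorphism invariant. We do not derive the classical equations of motion, and the anomaly discussed in [1] is unaffected. For rules that are not ordered, it remains open whether the constraint and its adjoint can be sharp in the same state.
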